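\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[The Schwarz lemma and completeness of CMC-1 faces]{%
  The Schwarz lemma and completeness \\ of CMC-1 faces in de Sitter 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{Thm*}{Theorem}
\newtheorem*{Prop*}{Proposition}
\newtheorem*{flatlemma*}{Flat Disk Lemma}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cmcone}{CMC-$1$}

\begin{document}

\begin{abstract}
 We give a short proof of the criterion of Umehara and Yamada for
 completeness of \cmcone{} faces in de Sitter $3$-space.
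 By the Schwarz lemma, the first fundamental form of a weakly complete
 face is bounded below in terms of the Poincar\'e metric of its regular
 part, and the criterion follows.
 The proof needs neither the monodromy of the ends nor the
 meromorphicity of any of the data.
 It also shows that the hypothesis on the conformal type of the ends is
 redundant: a face is complete exactly when it is weakly complete and
 has compact singular set.
\end{abstract}

\maketitle

\section*{Introduction}
Our starting point is a classical consequence of the Schwarz lemma, which
goes back to Osserman's work on the Gauss map of minimal surfaces.
Let $\Delta:=\{z\in\C\,;\,|z|<1\}$.
A \emph{path} is a piecewise $C^1$-map defined on an interval.
A path defined on $[0,1)$ is \emph{divergent} if it eventually leaves
every compact set.

\begin{flatlemma*}[{cf.\ \cite{O1}, \cite[Lemma 8.5]{O2}}]
 Let $\omega=h(z)\,dz$ be a holomorphic $1$-form without zeros on
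 $\Delta$, and let $R>0$.
 If $\int_\gamma|\omega|\ge R$ for every real-analytic divergent path
 $\gamma$ in $\Delta$ starting at the origin, then $|h(0)|\ge R$.
\end{flatlemma*}

We apply this lemma to spacelike surfaces of constant mean curvature one
with singularities, called \emph{\cmcone{} faces}, in the de Sitter space
\[
   S^3_1=\{Fe_3F^*\,;\,F\in\SL(2,\C)\},\qquad
   e_3:=\operatorname{diag}(1,-1).
\]
All we need about them is their representation formula
(\cite[Theorem 1.9]{F}, see also \cite[Section 1]{FRUYY}).
A \cmcone{} face $f\colon\Sigma^2\to S^3_1$ on a connected Riemann
surface is given by $f=Fe_3F^*$, where the \emph{lift} $F$ is a
holomorphic immersion of the universal cover of $\Sigma^2$ into
$\SL(2,\C)$ satisfying
\begin{equation}\label{eq:rep}
   F^{-1}dF=\begin{pmatrix} g&-g^2\\ 1&-g\end{pmatrix}\omega
\end{equation}
for a meromorphic function $g$ and a holomorphic $1$-form $\omega$.
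With $\|X\|^2:=\operatorname{trace}(XX^*)$, consider the line elements
\begin{equation}\label{eq:metrics}
\begin{gathered}
   ds=\bigl|1-|g|^2\bigr|\,|\omega|,\qquad
   d\hat s=\|F^{-1}dF\|=(1+|g|^2)\,|\omega|,\\
   ds_\#=\|dF\,F^{-1}\|.
\end{gathered}
\end{equation}
Here $ds^2$ is the first fundamental form of $f$, and it degenerates
exactly on the \emph{singular set} $\{|g|=1\}$.
The metrics $d\hat s^2$ and $ds_\#^2$ are positive definite.
Both $ds^2$ and $ds^2_\#$ are single-valued on $\Sigma^2$, whereas
$d\hat s^2$ in general is not.

\begin{Def}[\cite{F,FRUYY}]
 The face $f$ is \emph{complete} if $ds^2+T$ is a complete Riemannian
 metric on $\Sigma^2$ for some compactly supported symmetric $2$-tensor
 $T$. It is \emph{weakly complete} if $ds^2_\#$ is complete.
\end{Def}

We shall prove the following.

\begin{Thm*}
 For a \cmcone{} face $f\colon\Sigma^2\to S^3_1$, the following
 conditions are equivalent:
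 \begin{enumerate}
  \item[(a)] $f$ is complete;
  \item[(b)] $f$ is weakly complete, its singular set is compact, and
             each of its ends is conformally a punctured disk;
  \item[(c)] $f$ is weakly complete and its singular set is compact.
 \end{enumerate}
\end{Thm*}

The equivalence of (a) and (b) is the main theorem of Umehara and Yamada
\cite{UY}; the implication (a)$\Rightarrow$(b) was proved earlier in
\cite{FRUYY}.
For (b)$\Rightarrow$(a), the argument of \cite{UY} takes from
\cite{FRUYY} the classification of ends by monodromy and the normal forms
of $g$, and treats elliptic and parabolic ends separately.
At a parabolic end it uses the completeness lemma of MacLane and Osserman
to make the Hopf differential meromorphic, and then bounds the order of
its pole.
This case is delicate, because $d\hat s^2$ involves $\arg z$, which is
uncontrolled along a path.
It led Umehara and Yamada to ask for a completeness lemma with a weight
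$|\log z|^n$.
Okuyama and Yamanoi \cite{OY} proved such a lemma by means of entire
functions and harmonic measure, and noted that Huber's work \cite{H}
offers another route to it.
Their result also answers a question raised in the corrigendum
\cite{UYc} to \cite{UY}.
(I know \cite{UYc} only through the account in \cite{OY}.)

The proof below uses none of this.
Instead of putting $g$ into a normal form at an end, we normalize it to
vanish at one arbitrary point.
The flat metric $|\omega|^2$ then dominates $ds^2$ and agrees with it at
that point, so the Flat Disk Lemma bounds $ds^2$ from below there.
The resulting inequality \eqref{eq:main} involves only single-valued
objects, so the monodromy never appears.

The individual devices are known.
The comparison of $ds^2$ with $|\omega|^2$ is used at the end of
\cite[Section 1]{FRUYY} to classify complete faces without singular
points.
Combining a normalization of the Gauss map with the Schwarz lemma is
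familiar from curvature estimates; see \cite{O1}, and compare \cite{ER}
for maximal surfaces.
Lemma~\ref{lem:yu} is due to Yu \cite{Yu}.
What I have not found in the literature is inequality \eqref{eq:main} for
weakly complete faces, and its consequence (c)$\Rightarrow$(a).

\section{Applications of the flat disk lemma}\label{sec:appl}
We first prove the lemma itself.

\begin{proof}[Proof of the Flat Disk Lemma]
 The function $W(z):=\int_0^z\omega$ is a locally biholomorphic local
 isometry from $(\Delta,|\omega|^2)$ to the Euclidean plane.
 Thus the unit speed geodesics $\gamma_\theta$ issuing from $0$ are
 real-analytic, and can be labeled so that
 $W(\gamma_\theta(t))=te^{i\theta}$.
 An inextendible geodesic of finite length is divergent, so by hypothesis
 each $\gamma_\theta$ is defined on $[0,R)$.
 Hence the exponential map $\psi(te^{i\theta}):=\gamma_\theta(t)$ is a
 continuous map from $\{|w|<R\}$ to $\Delta$ with $W(\psi(w))=w$.
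 It is therefore holomorphic, with $\psi(0)=0$ and $\psi'(0)=1/h(0)$.
 The Schwarz lemma gives $R\,|\psi'(0)|\le1$.
\end{proof}

Two elementary facts about the lift $F$ are needed.

\begin{Lem}[Yu \cite{Yu}]\label{lem:yu}
 A path in the domain of $F$ has finite $d\hat s$-length if and only if
 it has finite $ds_\#$-length.
\end{Lem}

\begin{proof}
 Since the norm is submultiplicative,
 $\bigl|d\log\|F\|\bigr|\le\|dF\|/\|F\|\le\min\{d\hat s,ds_\#\}$.
 So if either length is finite, $\|F\|=\|F^{-1}\|$ is bounded along the
 path.
 The two line elements are then comparable along it, because
 $dF\,F^{-1}=F(F^{-1}dF)F^{-1}$.
\end{proof}

The second fact is that $g$ can be normalized at a regular point.
Replace $F$ by $FA^{-1}$, where $A=(A_{jk})\in\SL(2,\C)$ is constant and
$Ae_3A^*=\pm e_3$.
Then $f$ changes at most by a sign, and $ds$ and $ds_\#$ are unchanged.
The matrix \eqref{eq:rep} is conjugated by $A$, so $(g,\omega)$ becomes
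\begin{equation}\label{eq:change}
   \left(\frac{A_{11}g+A_{12}}{A_{21}g+A_{22}},\
         (A_{21}g+A_{22})^2\,\omega\right).
\end{equation}
These substitutions include $g\mapsto1/g$ and all automorphisms of
$\Delta$.
Hence \emph{we can make $g$ vanish at any one given point where
$|g|\neq1$}.

Now let $E\subset\Sigma^2$ be a closed set which contains the singular
set and has non-empty interior.
Let $\delta(p)$ be the infimum of the $ds$-lengths of paths from $p$ to
$E$.
The function $\delta$ is continuous on $\Sigma^2$ and positive off $E$.
Each component $U$ of $\Sigma^2\setminus E$ omits a disk of $\Sigma^2$,
so by uniformization its universal cover is $\Delta$.
We write $ds_U$ for the Poincar\'e metric of $U$, that is, the complete
metric which lifts to $2|dz|/(1-|z|^2)$.

\begin{Prop*}
 If $f$ is weakly complete, then on each component $U$ of
 $\Sigma^2\setminus E$,
 \begin{equation}\label{eq:main}
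     ds\ \ge\ \frac{\delta}{2}\,ds_U .
 \end{equation}
\end{Prop*}

\begin{proof}
 Fix $p\in U$ and a holomorphic covering $\pi\colon\Delta\to U$ with
 $\pi(0)=p$.
 Pull $F$, $g$ and $\omega$ back to $\Delta$, and normalize so that
 $g(0)=0$.
 Since $U$ has no singular points, $|g|<1$ on $\Delta$.
 By \eqref{eq:metrics}, $\omega=h(z)\,dz$ has no zeros, and
 \begin{equation}\label{eq:sandwich}
     \pi^*ds\le|\omega|,\qquad d\hat s\le 2|\omega|.
 \end{equation}

 Let $\gamma$ be a divergent path in $\Delta$ starting at $0$.
 We claim that $\int_\gamma|\omega|\ge\delta(p)$, and may assume that the
 integral is finite.
 By \eqref{eq:sandwich} and Lemma~\ref{lem:yu}, $\pi\circ\gamma$ has
 finite $ds_\#$-length.
 By weak completeness it converges to a point $q\in\Sigma^2$.
 If $q$ were in $U$, a tail of $\pi\circ\gamma$ would lie in an evenly
 covered neighborhood of $q$, and $\gamma$ would converge in $\Delta$.
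 Therefore $q\in\partial U\subset E$, and
 \[
     \delta(p)\le\int_{\pi\circ\gamma}ds\le\int_\gamma|\omega|,
 \]
 as claimed.

 The Flat Disk Lemma now gives $|h(0)|\ge\delta(p)$.
 At $z=0$ we have $\pi^*ds=|h(0)|\,|dz|$ and $\pi^*ds_U=2|dz|$, so this
 is \eqref{eq:main} at $p$.
\end{proof}

\section{Proof of Theorem}\label{sec:proof}
If $\Sigma^2$ is compact, all three conditions hold (take $T=ds_\#^2$).
So let $\Sigma^2$ be non-compact.
Since (b) contains (c), two implications remain.

\subsection*{From (c) to (a)}
Choose the set $E$ of Section~\ref{sec:appl} to be compact.
Take a compactly supported smooth function $\chi\ge0$ which equals $1$
near $E$.
Then
\begin{equation}\label{eq:filled}
    ds^2+\chi\,ds_\#^2
\end{equation}
is a Riemannian metric on $\Sigma^2$.
Put $C:=\supp\chi$.
Every path from $\Sigma^2\setminus C$ to $E$ meets $\partial C$, which is
compact and disjoint from $E$.
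Hence $\delta\ge c:=\min_{\partial C}\delta>0$ outside $C$.

A divergent path in $\Sigma^2$ has a tail which avoids $C$.
This tail lies in one component $U$ of $\Sigma^2\setminus E$ and is
divergent in $U$, so its $ds_U$-length is infinite.
Along it, $ds\ge(c/2)\,ds_U$ by \eqref{eq:main}.
Thus \eqref{eq:filled} is complete, which is (a).

\subsection*{From (a) to (b)}
Here we follow \cite{FRUYY}.
The singular set is a closed subset of $\supp T$, so it is compact.
Every divergent path has infinite $ds$-length.
Since $ds\le d\hat s$, Lemma~\ref{lem:yu} shows that it has infinite
$ds_\#$-length, so $f$ is weakly complete.

The conformal metric \eqref{eq:filled} is complete.
Outside a compact set it equals $ds^2$, whose Gaussian curvature is
\[
    K=\frac{4\,|dg|^2}{(1-|g|^2)^4\,|\omega|^2}\ge0 .
\]
Huber's theorem \cite[Theorems 13 and 15]{H} states that a Riemann
surface carrying a complete conformal metric, whose curvature has
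integrable negative part, is biholomorphic to a compact Riemann surface
with finitely many points removed.
This gives (b), and the theorem is proved. \qed

\medskip
The proof above does not depend on the following remarks.

\begin{Rem}[Avoiding Huber's theorem]
 Huber's theorem was used only for the conformal type of the ends in
 (a)$\Rightarrow$(b), and \eqref{eq:main} can replace it even there.
 Let $f$ be complete, and hence weakly complete.
 Remove three points of the compact set $E$ from $\Sigma^2$, and let
 $d\rho$ be the Poincar\'e metric of the resulting surface $\Sigma'$.
 Put $u:=\log(ds/d\rho)$ on $\Sigma^2\setminus E$.
 The Schwarz--Pick lemma gives $d\rho\le ds_U$, so
 $u\ge\log(\delta/2)$ by \eqref{eq:main}.
 Since $f$ is complete, $u$ tends to $+\infty$ at infinity of $\Sigma^2$.
 With respect to $d\rho^2$, we have
 $\operatorname{div}\nabla u=-1-Ke^{2u}\le-1$.

 Let $\Omega\supset E$ be a relatively compact open set with smooth
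 boundary, and let $t>\max_{\partial\Omega}u$ be a regular value of $u$.
 The divergence theorem on the compact set
 $D_t:=\{u\le t\}\setminus\Omega$ gives
 \[
    \operatorname{Area}_\rho(D_t)
    \le\int_{\partial\Omega}|\nabla u|\,d\rho
       -\int_{\partial D_t\setminus\partial\Omega}|\nabla u|\,d\rho
    \le\int_{\partial\Omega}|\nabla u|\,d\rho .
 \]
 Let $t\to\infty$.
 As the three cusps have finite area, so does $\Sigma'$.
 A complete hyperbolic Riemann surface of finite area is a compact
 Riemann surface with finitely many points removed
 \cite[Chapter 4]{Ka}.
 Hence the same is true of $\Sigma^2$.
\end{Rem}

\begin{Rem}[The weighted completeness lemma]
 The Flat Disk Lemma also gives a short proof of the theorem of Okuyama
 and Yamanoi \cite{OY}, which for $n=0$ is the completeness lemma:

 \smallskip
 \emph{Let $\omega=h(z)\,dz$ be a holomorphic $1$-form without zeros on
 $\Delta\setminus\{0\}$, and let $n\ge0$ be an integer.
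 If $\int_\gamma|\log z|^n|\omega|=\infty$ for every real-analytic path
 $\gamma$ tending to $0$, with $\log z$ continued along $\gamma$, then
 $h$ is meromorphic at $0$.}
 \smallskip

 Put $z=e^{-\zeta}$, and consider $\eta:=\zeta^n\omega$ on the half-plane
 $H:=\{\Re\zeta>1\}$, where $|\eta|\ge|\omega|$.
 Let $c>0$ be the $|\omega|$-distance between the circles $|z|=e^{-1}$
 and $|z|=e^{-2}$.
 Consider a real-analytic divergent path in $H$ of finite $|\eta|$-length
 starting at a point $\zeta_0$ with $\Re\zeta_0>2$.
 By hypothesis its projection does not tend to $0$.
 Having finite $|\omega|$-length, the projection then converges to a
 point of $\{0<|z|\le e^{-1}\}$.
 This point lies on $|z|=e^{-1}$, since the path diverges in $H$.
 So the $|\eta|$-length is at least $c$.

 Identify $\Delta$ with $H$ by
 $w\mapsto\zeta_0+2(\Re\zeta_0-1)\,w/(1-w)$.
 The Flat Disk Lemma yields
 \[
     2(\Re\zeta_0-1)\,|\zeta_0|^n\,|z_0\,h(z_0)|\ge c
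     \qquad(z_0:=e^{-\zeta_0}).
 \]
 Choosing $|\Im\zeta_0|\le\pi$, we obtain
 $1/h(z)=O\bigl(|z|\log^{n+1}(1/|z|)\bigr)$ as $z\to0$.
 Thus $1/h$ has a removable singularity, and $h$ is meromorphic at $0$.
\end{Rem}

\begin{Rem}[Maxfaces in $\R^3_1$]
 A maxface \cite{UYm} has single-valued data $(g,\omega)$, with $ds$ and
 $d\hat s$ as in \eqref{eq:metrics}.
 It is called weakly complete if $d\hat s^2$ is complete.
 The substitution \eqref{eq:change} preserves $ds$ and changes $d\hat s$
 by a factor bounded above and below.
 So the proofs of the Proposition and the Theorem apply with the original
 $d\hat s$ in place of $ds_\#$, and Lemma~\ref{lem:yu} is not needed.
 Thus (a), (b) and (c) are equivalent for maxfaces as well.
 The equivalence of (a) and (b) in this case is also in \cite{UY}.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{ER}
 F.~J.~M. Estudillo and A.~Romero,
 \emph{On the Gauss curvature of maximal surfaces in the $3$-dimensional
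 Lorentz--Minkowski space},
 Comment. Math. Helv. \textbf{69} (1994), 1--4.

\bibitem{F}
 S.~Fujimori,
 \emph{Spacelike CMC $1$ surfaces with elliptic ends in de Sitter
 $3$-space},
 Hokkaido Math. J. \textbf{35} (2006), 289--320.

\bibitem{FRUYY}
 S.~Fujimori, W.~Rossman, M.~Umehara, K.~Yamada and S.-D.~Yang,
 \emph{Spacelike mean curvature one surfaces in de Sitter $3$-space},
 Comm. Anal. Geom. \textbf{17} (2009), 383--427; arXiv:0706.0973.

\bibitem{H}
 A.~Huber,
 \emph{On subharmonic functions and differential geometry in the large},
 Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem{Ka}
 S.~Katok,
 \emph{Fuchsian Groups},
 University of Chicago Press, 1992.

\bibitem{OY}
 Y.~Okuyama and K.~Yamanoi,
 \emph{A generalization of a completeness lemma in minimal surface
 theory},
 arXiv:1402.0938.

\bibitem{O1}
 R.~Osserman,
 \emph{On the Gauss curvature of minimal surfaces},
 Trans. Amer. Math. Soc. \textbf{96} (1960), 115--128.

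\bibitem{O2}
 R.~Osserman,
 \emph{A Survey of Minimal Surfaces},
 2nd ed., Dover, New York, 1986.

\bibitem{UYm}
 M.~Umehara and K.~Yamada,
 \emph{Maximal surfaces with singularities in Minkowski space},
 Hokkaido Math. J. \textbf{35} (2006), 13--40.

\bibitem{UY}
 M.~Umehara and K.~Yamada,
 \emph{Applications of a completeness lemma in minimal surface theory to
 various classes of surfaces},
 Bull. Lond. Math. Soc. \textbf{43} (2011), 191--199; arXiv:0909.1128.

\bibitem{UYc}
 M.~Umehara and K.~Yamada,
 \emph{Corrigendum: Applications of a completeness lemma in minimal
 surface theory to various classes of surfaces},
 Bull. Lond. Math. Soc. \textbf{44} (2012), 617--618.

\bibitem{Yu}
 Z.~Yu,
 \emph{Value distribution of hyperbolic Gauss maps},
 Proc. Amer. Math. Soc. \textbf{125} (1997), 2997--3001.
\end{thebibliography}
\end{document}
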